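# Imaginaries in existentially closed Heyting algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts' propositional quantifiers give the theory of Heyting algebras a model completion. We classify the imaginaries of this model completion and prove three results: (1) imaginaries are weakly eliminated once sorts for polynomials in one variable are added; (2) no finite family of sorts suffices; and (3) every open subgroup of the automorphism group of the Fraïssé limit of finite Heyting algebras lies between the pointwise and the setwise stabiliser of a finite set of such polynomials. The second result refutes a published theorem according to which elements of the algebra suffice. The first rests on a computable normal form for the provable equivalence relations of intuitionistic propositional logic.

## 1 Introduction

An imaginary of a structure is a class of a definable equivalence relation. To classify the imaginaries of a theory is to list objects by which every such class, and hence every definable set, can be named up to finite ambiguity. If elements of the structure suffice, the theory is said to weakly eliminate imaginaries. This is the case for atomless Boolean algebras [13, 15]. It is not the case for algebraically closed valued fields, where the missing objects were identified by Haskell, Hrushovski and Macpherson [8].

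The intuitionistic counterparts of atomless Boolean algebras are the existentially closed Heyting algebras. Ghilardi and Zawadowski [6] deduced from Pitts' uniform interpolation theorem [11] that these form an elementary class, whose theory $T^*$ eliminates quantifiers. Its axioms and its prime model were studied in [2, 3]. The prime model is the Fraïssé limit $L$ of the finite Heyting algebras [16].

Earlier work bearing on the imaginaries of $T^*$ is either syntactic or group-theoretic. On the syntactic side, Ghilardi and Zawadowski [7] introduced *coequivalence relations*, that is, formulas which are provably equivalence relations. They showed that, intuitionistically, such a relation need not be equality of finitely many terms. Almeida and De Berardinis [1] recently asked how this separation property is connected to elimination of imaginaries. On the group-theoretic side, Yamamoto [17, Thm. 3.6, Cor. 3.7] states that $L$ has the strong small index property and weakly eliminates imaginaries. Ye [18, Lemma 7.3] observed, for the analogous limit of finite *local* Heyting algebras, that not all open subgroups come from finite subalgebras. To our knowledge, no correct classification was available, either of the imaginaries of $T^*$ or of the open subgroups of $\mathrm{Aut}(L)$.

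In this article we give both. Section 3 names definable sets by polynomials in arbitrarily many variables, and answers the question of [1] for superintuitionistic logics with interpolation. Section 4 contains the main step, which shows that *one variable suffices*. In Section 5 we prove that no finite family of sorts suffices. In particular, the two statements of [17] just quoted are false. Section 6 describes the open subgroups of $\mathrm{Aut}(L)$. This needs a separate argument, because $L$ is not $\omega$-categorical.

We use Pitts' quantifiers throughout, together with bounded bisimulations and fibre products of finite posets [5, 7, 14] and the Rieger–Nishimura ladder [10, 12]. Section 3 adapts the familiar decomposition of constructible sets into irreducible varieties. The example in Section 5 is of the same kind as the non-separating relation for $\mathsf{S5}$ in [1].

## 2 Propositional quantifiers and existentially closed algebras

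We write $\vdash$ for provability in intuitionistic propositional logic. All Heyting algebras satisfy $0\neq1$.

### 2.1 Polynomials

**Fact 1** (Pitts [11]). *From a formula $\varphi(\bar x,\bar z)$ one can compute formulas $\exists\bar z\,\varphi$ and $\forall\bar z\,\varphi$ in the variables $\bar x$ such that, for every $\psi$ not containing $\bar z$,*
$$\vdash\varphi\to\psi\iff\ \vdash\exists\bar z\,\varphi\to\psi,\qquad \vdash\psi\to\varphi\iff\ \vdash\psi\to\forall\bar z\,\varphi .$$

Let $A[\bar z]$ be the Heyting algebra freely generated over $A$ by $\bar z$. Its elements, called *polynomials*, have the form $\varphi(\bar a;\bar z)$ with $\bar a$ in $A$. Elements of $A$ count as polynomials in no variables. Every relation in $A[\bar z]$ follows from a single relation of $A$, which does not mention $\bar z$. Hence
$$\varphi(\bar a;\bar z)=1\text{ in }A[\bar z]\iff(\forall\bar z\,\varphi)(\bar a)=1\text{ in }A.\tag{1}$$
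Thus $\varphi(\bar a;\bar z)=\varphi(\bar a';\bar z)$ if and only if $E_\varphi(\bar a,\bar a')=1$, where
$$E_\varphi(\bar x,\bar x'):=\forall\bar z\,\bigl(\varphi(\bar x,\bar z)\leftrightarrow\varphi(\bar x',\bar z)\bigr).$$
The formula $E_\varphi$ is a *coequivalence relation*: it is provably reflexive, symmetric and transitive. Since equality of polynomials is an equation in the parameters, it is unaffected by embeddings and can be checked coordinatewise in products.

### 2.2 The model completion

**Fact 2** (Ghilardi and Zawadowski [6]). *The existentially closed Heyting algebras are the models of a complete theory $T^*$ with quantifier elimination. Every Heyting algebra embeds in a model of $T^*$.*

So two tuples have the same first-order type if and only if they satisfy the same equations. We regard a polynomial $\varphi(\bar a;\bar z)$ over a model as an imaginary, namely the $E_\varphi$-class of $\bar a$. Different presentations of a polynomial give interdefinable imaginaries. The words *definable* and *algebraic* have their usual meaning for imaginaries [9].

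**Definition 1.** A theory *weakly eliminates imaginaries* in a family of sorts if every imaginary $e$ is definable over a finite tuple from these sorts that is algebraic over $e$. If no sorts are mentioned, the family consists of the sort of elements.

The Fraïssé limit $L$ is a countable, locally finite model of $T^*$ [2, 16]. Every finite Heyting algebra embeds in $L$, and every isomorphism between finite subalgebras extends to an automorphism.

### 2.3 Finite models

Posets are finite, except for the ladder in Section 4.2. The *cone* of a point $x$ is ${\uparrow}x$. A *p-morphism* is a map $f$ with $f({\uparrow}x)={\uparrow}f(x)$ for all $x$, and a *cover* is a surjective p-morphism. Homomorphisms between the algebras $\mathrm{Up}(P)$ of upsets are dual to p-morphisms, and embeddings are dual to covers. The fibre product of two covers, with the product order, covers both factors.

A *colouring* is a monotone map into a finite poset of colours. We use the same letter for a colouring and its pullbacks. A colouring by $\{0,1\}^k$ is a $k$-tuple of upsets, and a formula is *valid* for it if it holds at all points. By the finite model property, an unprovable formula is invalid in some such model. Likewise, an element other than $1$ of a finitely presented algebra differs from $1$ in some finite quotient.

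The *$0$-type* of a point is its colour. Its *$(n+1)$-type* consists of its colour and the set of $n$-types in its cone. Its *$\omega$-type* is the sequence of all its $n$-types, and amounts to its bisimilarity class. For $n<\omega$ there are finitely many $n$-types. The following facts are standard inductions on $n$; see [7, 14].

- **(T1)** Pullback along a p-morphism preserves $n$-types. An $n$-type determines the lower types, and also the $n$-type for any coarser colouring.
- **(T2)** The $n$-type of a root is determined by its colour and the set of $n$-types of the other points.
- **(T3)** The truth of a formula of implication depth at most $n$ depends only on the $n$-type. For each $n$-type $\tau$ with $n<\omega$, some formula is valid exactly when $\tau$ does not occur.
- **(T4)** Consider a fibre product of p-morphisms in which the colours of each factor determine the image in the base. The $n$-type of $(q,q')$ for the joint colouring is determined by the $n$-types of $q$ and $q'$.

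## 3 Definable sets

### 3.1 A canonical decomposition

Let $M\models T^*$. For $\pi\in M[\bar z]$, let $V(\pi)$ be the set of solutions of $\pi=1$ in $M$. Call $\pi$ *solvable* if $V(\pi)\neq\emptyset$.

**Proposition 1.** *Every definable set $X$ of tuples is the symmetric difference of the sets $V(\pi)$, $\pi\in\Pi$, for a unique finite set $\Pi$ of solvable polynomials.*

*Proof.* By quantifier elimination, $X$ is a Boolean combination of sets $V(\pi)$. These sets include the whole space and are closed under intersection. Their symmetric differences therefore form a Boolean algebra, which gives existence.

For uniqueness, it suffices to show that a nonempty $\Pi$ has nonempty symmetric difference. Let $\pi$ be maximal in $\Pi$. A point of $V(\pi)$ gives a retraction of $M[\bar z]/(\pi=1)$ onto $M$, so this quotient extends $M$. In it, $\bar z$ satisfies $\pi=1$, and it satisfies $\pi'\ne1$ for every other $\pi'\in\Pi$, because $\pi\not\le\pi'$. As $M$ is existentially closed, some tuple of $M$ does the same. ∎

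An automorphism therefore fixes $X$ if and only if it permutes $\Pi$. Applying this to an equivalence class in a sufficiently saturated and homogeneous model, we see that $T^*$ weakly eliminates imaginaries in the sorts of all polynomials.

### 3.2 Algebraic polynomials

**Lemma 1.** *Let $\pi$ be a polynomial over a model of $T^*$.*

(a) *If $\pi$ is algebraic over a finite tuple of polynomials, then it is definable over that tuple.*

(b) *If $\pi$ is definable over a tuple $\bar b$ of elements, then $\pi=\chi(\bar b;\bar z)$ for some formula $\chi$.*

*Proof.* (a) Write $\pi$ and the given tuple with common parameters $\bar c$. If $\pi$ is not definable over the tuple, then some model $M$ contains $\bar c$ and a tuple $\bar c'$ of the same type which gives the same tuple of polynomials but a different $\pi$. For $0\le j\le r$, let $\bar c_j$ in $M^r$ be $\bar c'$ in the first $j$ coordinates and $\bar c$ in the others. Embed $M^r$ in a model. Every $\bar c_j$ satisfies the same equations as $\bar c$, and so has the same type. All the $\bar c_j$ give the same tuple of polynomials, and they give $r+1$ different values of $\pi$. Since $r$ is arbitrary, $\pi$ is not algebraic over the tuple.

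(b) Write $\pi=\varphi(\bar c;\bar z)$. Let $B$ be generated by $\bar x,\bar w,\bar w'$, subject to the equations of $(\bar b,\bar c)$ imposed on both $(\bar x,\bar w)$ and $(\bar x,\bar w')$. There is a homomorphism sending both of these tuples to $(\bar b,\bar c)$, so neither satisfies any further equation. In a model containing $B$ they both have the type of $(\bar b,\bar c)$, and definability gives $E_\varphi(\bar w,\bar w')=1$. Hence, for some $\delta$ with $\delta(\bar b,\bar c)=1$,
$$\vdash\delta(\bar x,\bar w)\wedge\varphi(\bar w,\bar z)\to\bigl(\delta(\bar x,\bar w')\to\varphi(\bar w',\bar z)\bigr).$$
By Fact 1, $\chi:=\exists\bar w\,(\delta\wedge\varphi)$ is as required. ∎

So far we have used only Facts 1 and 2. These hold for each of the seven consistent superintuitionistic logics with interpolation [6, 7]. A *coequivalence relation on $\delta(\bar x)$* is a provably symmetric and transitive formula $E(\bar x,\bar x')$ with $E(\bar x,\bar x)$ equivalent to $\delta$. A logic has the *coequivalence separation property* [1] if every such $E$ is equivalent to
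$$\delta(\bar x)\wedge\delta(\bar x')\wedge\bigwedge_i\bigl(t_i(\bar x)\leftrightarrow t_i(\bar x')\bigr)\tag{2}$$
for some finite tuple of formulas $\bar t$.

**Proposition 2.** *Each of these seven logics has the coequivalence separation property if and only if its model completion weakly eliminates imaginaries.*

*Proof.* If every $E_\varphi$ has the form (2), then every polynomial is interdefinable with a tuple of elements, and Proposition 1 applies.

Conversely, let $E$ be a coequivalence relation on $\delta$, which we may assume consistent. Let $\bar a$ be the generators of the algebra presented by $\delta$, embedded in a model. Weak elimination and Lemma 1 make the polynomial $E(\bar a;\bar z)$ interdefinable with a tuple $\bar t(\bar a)$. So for tuples $\bar b,\bar b'$ of the type of $\bar a$, we have $E(\bar b,\bar b')=1$ if and only if $\bar t(\bar b)=\bar t(\bar b')$. In the algebra presented by $E$, and in the algebra presented by (2), both tuples of generators have the type of $\bar a$, since both can be mapped to $\bar a$. Hence $E$ and (2) imply each other. ∎

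## 4 Polynomials in one variable

We now reduce the number of variables to one. We first study how a colouring may be changed in the presence of a fixed context. We then use this analysis in a terminating recursion that separates inequivalent colourings.

### 4.1 Changing a colouring in context

Fix $n\le\omega$. A *pair* is a poset with two colourings, $X=(Q,b,c)$, often written $(b,c)$. We write $X\approx Y$ if the same $n$-types occur in $X$ and $Y$. A class of pairs is *$n$-invariant* if it is closed under $\approx$.

Given a coloured poset $(P,a)$, called the *reference*, put $\Delta=(P,a,a)$. A colouring is *within* the reference if all its $n$-types occur in $(P,a)$. It is *full* if it has exactly the $n$-types of $(P,a)$.

**Definition 2.** A *local equivalence* is an $n$-invariant class $\mathcal R$ that is symmetric and transitive on the colourings of each poset, and that contains a pair if and only if it contains all its cones. A colouring $b$ is *admissible* if $(b,b)\in\mathcal R$.

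A *global equivalence* is an $n$-invariant class $\mathcal H$ of pairs of full colourings that is an equivalence relation on the full colourings of each poset. Its *interior* $\mathcal H^\circ$ consists of the pairs $X$ of colourings within the reference such that $X\sqcup\Delta\in\mathcal H$.

We often apply transitivity to three colourings of a disjoint union, which we specify by giving a triple on each summand.

**Lemma 2.** *The interior $\mathcal H^\circ$ is a local equivalence, and every colouring within the reference is admissible for it. Every pair of full colourings in $\mathcal H^\circ$ belongs to $\mathcal H$.*

*Proof.* Invariance, symmetry and transitivity are inherited from $\mathcal H$. If $b$ is within the reference, then $(b,b)\sqcup\Delta\approx\Delta$, so $b$ is admissible.

Let $X=(Q,b,c)\in\mathcal H^\circ$ and let $U$ be an upset of $Q$. Take $(b,c,b)$ on $Q$, $(b,c,c)$ on a copy of $U$, and $(a,a,a)$ on $P$. The first two colourings form a pair $\approx X\sqcup\Delta$, and the last two form a pair equivalent to its converse. So the outer two form a pair in $\mathcal H$, which shows that $X|_U\in\mathcal H^\circ$.

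If also $X'=(Q',b',c')\in\mathcal H^\circ$, take $(b,c,c)$ on $Q$, $(b',b',c')$ on $Q'$, and $(a,a,a)$ on $P$. This gives $X\sqcup X'\in\mathcal H^\circ$. Since every pair is $\approx$ to the disjoint union of its cones, $\mathcal H^\circ$ is local.

Finally, let $b$ and $c$ be full. Take $(b,c,c)$ and $(b,b,c)$ on two copies of $Q$. Both consecutive pairs are $\approx X\sqcup\Delta$, and the outer pair is $\approx X$. So $X\in\mathcal H$. ∎

### 4.2 Computing a separating marking

The *ladder* has points $d_0,d_1,\dots$, with $d_i<d_j$ if and only if $i\ge j+2$. If $y$ holds at $d_0$ only, then ${\uparrow}d_i$ is defined by $\nu_i(y)$, where
$$\nu_0=y,\quad\nu_1=\neg y,\quad\nu_2=\neg\neg y,\quad\nu_3=\nu_2\to y,\quad\nu_i=\nu_{i-1}\to(\nu_{i-3}\vee\nu_{i-4})\ \ (i\ge4).$$
A *marking* is a p-morphism $\lambda$ into the ladder, and $x$ has *mark* $i$ if $\lambda(x)=d_i$. With $y=\lambda^{-1}(d_0)$, the mark of a point is the least $i$ such that $\nu_i$ holds there. Thus a marking costs one variable.

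In the next lemma $n$ is finite and the colours are $\{0,1\}^k$, with $k\ge1$. We use marks as labels. The difficulty is that a point with a large mark has to see copies of the smaller marks. Clause (b) confines these copies to places where they can be recognised.

**Lemma 3.** *For every local equivalence $\mathcal R$ there is a number $m$ with the following property. Let $a,a'$ be admissible colourings of a rooted poset $P$ with at least two points. Suppose that $(a,a')\notin\mathcal R$, but that its restriction to the points above the root is in $\mathcal R$. Then for every $s\ge0$ there are a rooted cover $P^+$ of $P$ and a marking $\lambda$ of $P^+$ such that:*

(a) *the root has a mark $\ell$ with $s<\ell\le s+m$, and all other marks are smaller;*

(b) *every point with a mark in $\{1,\dots,s\}$ lies over a maximal point of $P$;*

(c) *if $Q$ is a rooted cover of $P^+$ and $c$ is a colouring of $Q$ with $(c,a')\in\mathcal R$, then the roots of $(Q,c,\lambda)$ and $(P^+,a,\lambda)$ have different $m$-types.*

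*Proof.* If $m$ works, so does any larger number. There are finitely many $n$-invariant classes, so we argue by induction on inclusion. Let $m_0>n$ work for all local equivalences strictly contained in $\mathcal R$. Let $N$ be the number of $\approx$-classes of pairs, and put $m=Nm_0+2^k+2$.

*The context.* Let $w$ be the root of $P$, put $P_0=P\setminus\{w\}$, and take $(P_0,a)$ as the reference. Write $\lfloor Q\rfloor$ for $Q$ with a new root. We extend pullbacks of $a'$ to this root by the colour $a'(w)$, and all other colourings by $a(w)$.

Let $\mathcal H$ consist of the pairs $X$ of full colourings with $\lfloor X\rfloor\in\mathcal R$. By (T2) and the admissibility of $a$, this is a global equivalence. Put $\mathcal S=\mathcal H^\circ$. Since $\mathcal R$ is local, $\mathcal S\subseteq\mathcal R$.

*Responses.* A *response* is a full colouring $c$ of a cover $Q$ of $P_0$ such that $\lfloor(Q,c,a')\rfloor\in\mathcal R$. Choose responses $c_1,\dots,c_r$, with $0\le r\le N$, representing all the $\approx$-classes of such pairs $(c,a')$. Pull them back to a common cover $P_1$ of $P_0$. Note that $(c_i,c_j)\in\mathcal H$ for all $i,j$.

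**(i)** *Every response $c$ on a cover $Q$ of $P_1$ satisfies $(c,c_i)\in\mathcal S$ for some $i$.*

Choose $i$ with $(c,a')\approx(c_i,a')$. Take $(c,a',c_i)$ and $(c,a',c)$ on two copies of $Q$. After adding a root, both consecutive pairs lie in $\mathcal R$. Hence $(c,c_i)\sqcup(c,c)\in\mathcal H$, and $(c,c)\approx\Delta$.

**(ii)** *On $P_1$, each pair $(a,c_i)$ lies in $\mathcal R\setminus\mathcal S$.*

Both $(a,a')$ and $(c_i,a')$ lie in $\mathcal R$ on $P_1$, so $(a,c_i)$ does too. If $(a,c_i)$ were in $\mathcal S$, it would be in $\mathcal H$ by Lemma 2. Then $(a,a')$ would be in $\mathcal R$ on $\lfloor P_1\rfloor$, which covers $P$. This contradicts the hypothesis.

In particular, if $r>0$, then the induction hypothesis applies to $\mathcal S$.

*Tones.* Let $b$ be a colouring within the reference. The *$b$-tone* of a point $x$ is the set of colours $\sigma$ such that $b$ and the constant colouring $\sigma$ form a pair in $\mathcal S$ on ${\uparrow}x$. The following facts are immediate from Lemma 2.

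- The tone depends only on the $(n+1)$-type of $x$.
- Two tones that meet are equal, and a nonempty tone is shared by all points above.
- If $b$ is constant on ${\uparrow}x$, then the tone of $x$ is nonempty.
- If $(b,b')\in\mathcal S$, then $b$-tones and $b'$-tones agree.

**(iii)** *All the $c_i$ induce the same partition of the maximal points of $P_1$ by tone.*

Suppose that maximal points $t,t'$ have the same $c_i$-tone. Add an isolated point to $P_1$. Consider the four colourings that are $c_j,c_i,c_i,c_j$ on $P_1$, and $c_j(t),c_i(t),c_i(t'),c_j(t')$ at the new point. The first pair is $\approx(c_j,c_i)$ and the last is $\approx(c_i,c_j)$. The middle pair is in $\mathcal H$ by the assumption on $t$ and $t'$. So the outer pair is in $\mathcal H$, which says that $t$ and $t'$ have the same $c_j$-tone.

Let $I$ be the set of those $i$ for which $a$-tones and $c_i$-tones agree at all maximal points of $P_1$.

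**(iv)** *There are maximal points $t_1,\dots,t_p$ of $P_1$, with $1\le p\le2^k$, such that for each $i\notin I$, some initial segment $t_1,\dots,t_j$ has different sets of $a$-tones and $c_i$-tones.*

If $r=0$, take any maximal point. If $a$ induces the partition in (iii), list one point from each block, and let $j$ be the first position at which the two tones differ. Otherwise, list two points that are identified by exactly one of the two partitions.

For $i\in I$, use (ii) to choose a point $v_i\in P_1$ that is maximal among those on whose cone $(a,c_i)\notin\mathcal S$.

**(v)** *The $a$-tone or the $c_i$-tone of $v_i$ is empty. In particular, $v_i$ is not a maximal point of $P_1$.*

Otherwise both tones would equal the common tone of a maximal point above $v_i$. Then $(a,c_i)$ would be in $\mathcal S$ on ${\uparrow}v_i$.

*The construction.* For $i\in I$, apply the induction hypothesis to $\mathcal S$ and $({\uparrow}v_i,a,c_i)$, with $s+(i-1)m_0$ in place of $s$. This gives a marked cover $P_i^+$ of ${\uparrow}v_i$, whose root $w_i$ has a mark $\ell_i$ with
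$$s+(i-1)m_0<\ell_i\le s+im_0 .$$
For $1\le j\le p$, put $h_j=s+Nm_0+p+1-j$. Let $D_j$ be a copy of $\{d_0,\dots,d_{h_j}\}$, marked by inclusion and mapped constantly to $t_j$. Give all points of $P_1$ the mark $0$, and define
$$P_2=P_1\sqcup\bigsqcup_{i\in I}P_i^+\sqcup\bigsqcup_{j\le p}D_j,\qquad P^+=\lfloor P_2\rfloor .$$
Then $P_2$ covers $P_1$, and $P^+$ covers $P$. Give the root the mark $h_1+2$. The marks in $P_2$ are exactly $0,\dots,h_1$, so this defines a marking. Clauses (a) and (b) hold by construction.

*Verification of (c).* Suppose that $(Q,c)$ is a counterexample. Let $q$ be maximal among the points of $Q$ over the root of $P^+$, and let $Q_2$ consist of the points strictly above $q$. Then $Q_2$ covers $P_2$.

The $(m-1)$-type of $q$ occurs in $(P^+,a,\lambda)$, and its mark shows that it is the type of the root. Hence $c(q)=a(w)$, and
$$(Q_2,c,\lambda)\text{ and }(P_2,a,\lambda)\text{ have the same }(m-2)\text{-types.}\tag{3}$$
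These types determine tones, as $m-2\ge m_0>n$. By (3), $c$ is full on $Q_2$, so it is a response. By (i), $(c,c_i)\in\mathcal S$ on $Q_2$ for some $i$. Thus $c$-tones and $c_i$-tones agree on $Q_2$.

Suppose that $i\notin I$, and take $j$ as in (iv). The points of $P_2$ with mark $h_j$ are one point in each of $D_1,\dots,D_j$. So the tones found at this mark are the $a$-tones of $t_1,\dots,t_j$ in $P_2$, and their $c_i$-tones in $Q_2$. These sets differ, contradicting (3).

Suppose that $i\in I$. By construction and clause (b) for the posets $P^+_{i'}$, every point of $P_2$ with mark $\ell_i$, other than $w_i$, lies over a maximal point of $P_1$. Such points have nonempty $a$-tone, and the points of $Q_2$ over them have nonempty $c$-tone. We claim that some $x\in Q_2$ over $w_i$ has the same $(m-2)$-type as $w_i$. By (v) there are two cases.

- If the $a$-tone of $v_i$ is empty, use (3) to choose $x$ with the type of $w_i$. It has mark $\ell_i$ and empty tone, so it lies over $w_i$.
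- If the $c_i$-tone of $v_i$ is empty, choose any $x$ over $w_i$. By (3), some point of $P_2$ has the type of $x$. That point has mark $\ell_i$ and empty tone, so it is $w_i$.

Now ${\uparrow}x$ is a rooted cover of $P_i^+$ on which $(c,c_i)\in\mathcal S$, and $x$ has the same $m_0$-type as $w_i$. This contradicts clause (c) for $P_i^+$. ∎

### 4.3 Elimination of imaginaries

**Theorem 1.** *From a coequivalence relation $E(\bar x,\bar x')$ one can compute formulas $\varphi_1(\bar x,y),\dots,\varphi_r(\bar x,y)$, where $y$ is a single variable, such that*
$$\vdash E(\bar x,\bar x')\leftrightarrow\bigwedge_{j\le r}\forall y\,\bigl(\varphi_j(\bar x,y)\leftrightarrow\varphi_j(\bar x',y)\bigr).$$

*Proof.* Let $n$ bound the implication depth of $E$. The pairs on which $E$ is valid form an $n$-invariant local equivalence, for which all colourings are admissible. Take $m\ge1$ from Lemma 3.

Let $\tau$ range over the $m$-types of coloured posets with marks at most $m$. By (T3) and the formulas $\nu_i$, there is a formula $\theta_\tau(\bar z,y)$ that is valid in such a poset exactly when $\tau$ does not occur. Define
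$$\varphi_\tau(\bar x,y):=\forall\bar z\,\bigl(E(\bar z,\bar x)\to\theta_\tau(\bar z,y)\bigr).$$
The left-to-right implication follows from Fact 1 and the symmetry and transitivity of $E$.

Suppose that the converse fails. Then there is a pair $(P,a,a')$ on which the right-hand side is valid and $E$ is not. Passing to a cone, we may assume that $P$ is rooted and that $E$ fails only at the root. If $P$ has at least two points, take $(P^+,\lambda)$ from Lemma 3 with $s=0$. Otherwise take $P^+=P$ with mark $0$. Clause (c) holds in this case too, because a colouring whose root has the $1$-type of $a$ is constant.

Let $\tau$ be the $m$-type of the root of $(P^+,a,\lambda)$. Instantiating $\bar z$ by $a$ shows that $\varphi_\tau(a,y)$ is not valid in $P^+$. By assumption, neither is $\varphi_\tau(a',y)$. By (1), the polynomial $E(\bar z,a')\to\theta_\tau(\bar z,y)$ differs from $1$ in $\mathrm{Up}(P^+)[\bar z]$, and hence in a finite quotient of this finitely presented algebra.

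Dualising and passing to a cone, we obtain a p-morphism $Q\to P^+$ and a colouring $c$ of $Q$ such that $E(c,a')$ is valid and $Q$ has a root of type $\tau$. By its mark, this root lies over the root of $P^+$. So $Q$ is a cover, contradicting (c).

Provability is decidable and the quantifiers are computable, so suitable formulas can be found by search. ∎

**Theorem 2.** *The theory $T^*$ weakly eliminates imaginaries in the sorts of polynomials in one variable.*

*Proof.* By Proposition 1, an imaginary $e$ is definable over finitely many polynomials that are algebraic over $e$. By Theorem 1, applied to the relations $E_\varphi$, each of these is interdefinable with a tuple of polynomials in one variable. ∎

## 5 Finitely many sorts do not suffice

Fix $k\ge1$ and $K>2^k$, and write $[K]=\{1,\dots,K\}$. The *fork* on a nonempty finite set $S$ consists of a root and the elements of $S$ as maximal points. Embed the algebra of the fork on $[K]$ in $L$. It is generated by its atoms $\bar a=(a_1,\dots,a_K)$. Put
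$$u=\bigvee_i a_i,\qquad\rho=\bigvee_i\,(y\leftrightarrow a_i).$$

If $S\subseteq[K]^2$ has both projections onto, then the fork on $S$ carries two copies $\bar a,\bar a'$ of these generators: the point $(i,j)$ lies in $a_i$ and in $a'_j$. The two copies have the same join. For $S=[K]^2$ they give different polynomials $\rho$, since only the first takes the value $1$ at $y=a_1$. So $\rho$ is not definable over $u$. By Lemma 1, it is not algebraic over $u$ either.

**Lemma 4.** *If an imaginary of $L$ is algebraic over $\rho$, and also over some $k$-tuple $\bar b$ from $L$, then it is definable over $u$.*

*Proof.* By Proposition 1 it suffices to treat a polynomial $\pi$. By Lemma 1, $\pi$ is definable over $\rho$ and over $\bar b$, and
$$\pi=\psi(\bar a;\bar z)=\chi(\bar b;\bar z)\tag{4}$$
for some $\psi$ and $\chi$. Call $S$ *good* if $E_\psi(\bar a,\bar a')$ is valid on the fork on $S$. Permuting $\bar a$ preserves its type and $\rho$, so the graph of every permutation is good.

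Let $Q$ be the dual poset of the finite algebra generated by $\bar a$ and $\bar b$. Choose a point $v$ that is maximal outside $u$. For every $i$, it lies below a maximal point in $a_i$. Since $K>2^k$, there are maximal points $t\in a_i$ and $t'\in a_j$ above $v$, with $i\ne j$, that have the same $\bar b$-colour.

Add to ${\uparrow}v$ a new maximal point, above $v$ only, with this $\bar b$-colour. Extend $\bar a$ to it as at $t$. Let $\bar a'$ be the extension of $\bar a$ that treats it as $t'$. Both $(\bar a,\bar b)$ and $(\bar a',\bar b)$ are pullbacks of the original colouring of ${\uparrow}v$, so both satisfy (4). Hence $E_\psi(\bar a,\bar a')$ is valid. All points strictly above $v$ lie in $u$, so this pair covers the fork on $\mathrm{Id}\cup\{(i,j)\}$. That relation is therefore good.

If two of the binary projections of a set of triples are good, then so is the third, up to converse, by transitivity of $E_\psi$ on the fork on that set. Composing with permutations shows that $\mathrm{Id}\cup\{(i,j)\}$ is good for all $i\ne j$. If $S\supseteq\mathrm{Id}$ is good, then the triples $(g,h,h)$ for $(g,h)\in S$, together with $(i,i,j)$, show that $S\cup\{(i,j)\}$ is good. Hence $[K]^2$ is good.

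Now let $\bar c,\bar c'$ be colourings of a poset that satisfy the equations of $\bar a$ and have the same join $U$. Pass to the cover in which $U$ is replaced by $K$ disjoint copies, and let $c''_l$ be the $l$-th copy. Both $(\bar c,\bar c'')$ and $(\bar c',\bar c'')$ are pullbacks from the fork on $[K]^2$. So $E_\psi(\bar c,\bar c')$ is valid.

The equations of $\bar a$ follow from finitely many of them. By the finite model property, $E_\psi(\bar c,\bar c')=1$ therefore holds in every Heyting algebra, for any two tuples that satisfy these equations and have the same join. Thus $\pi$ is definable over $u$. ∎

**Theorem 3.** *There is no finite family of sorts in which $T^*$ weakly eliminates imaginaries.*

*Proof.* Choose $k$ such that every element of the given sorts is represented by a $k$-tuple. Since $L$ is a model, all imaginaries algebraic over $\rho$ are imaginaries of $L$. By Lemma 4, those in the given sorts are definable over $u$. So $\rho$ is not even algebraic over them. ∎

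In particular, the number of variables in Theorem 2 cannot be lowered to zero.

Put $G=\mathrm{Aut}(L)$, and write $G_{(B)}$ and $G_{\{B\}}$ for the pointwise and setwise stabilisers of $B$. The *strong small index property* says that each subgroup $H$ of countable index satisfies $G_{(B)}\le H\le G_{\{B\}}$ for some finite $B\subseteq L$.

**Corollary 1.** *The algebra $L$ does not have the strong small index property.*

*Proof.* Take $k=1$ and $K=3$, and let $H$ be the stabiliser of $\rho$. It contains $G_{(\bar a)}$, so it has countable index. Suppose that $G_{(B)}\le H\le G_{\{B\}}$ with $B$ finite. By homogeneity and local finiteness, the $H$-orbit of each $b\in B$ is definable over $\rho$. This orbit is finite, so Lemma 4 makes $b$ definable over $u$. Hence $G_{(\{u\})}\le H$. But the fork on $[K]^2$ yields an automorphism that fixes $u$ and moves $\rho$. ∎

## 6 Open subgroups

An open subgroup of $G$ gives an invariant equivalence relation on an orbit. Since $L$ is not $\omega$-categorical, this relation is not obviously definable. We show that it is.

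In this section the colours are the points of a poset $P$, and the reference is $(P,\mathrm{id})$. All colourings are p-morphisms into $P$, and invariance is understood relative to these. The full colourings are the covers. Local and global equivalences *on $P$* are assumed only to be $\omega$-invariant, and for the local ones all p-morphisms are admissible.

### 6.1 Bounding the depth

**Lemma 5.** *Let $\mathcal H$ be a global equivalence on $P$. If $\mathcal H^\circ$ is $n$-invariant, then so is $\mathcal H$.*

*Proof.* For pairs of covers $X=(Q,f,g)$ and $Y=(Q',f',g')$, let $X*Y$ be the fibre product of $f$ and $f'$, with the colourings $g$ and $g'$.

Suppose that $X\in\mathcal H$. On the underlying poset of $X*X$, take $g$ from the first factor, then $f$, then $g$ from the second factor. On a copy of $Q$, take $(g,f,g)$. Transitivity gives $X*X\in\mathcal H^\circ$.

If $Y$ has the same $n$-types as $X$, then $X*Y$ has the same $n$-types as $X*X$, by (T4). So $X*Y\in\mathcal H^\circ$, and $X*Y\in\mathcal H$ by Lemma 2. On this fibre product $f'=f$ and $(f,g)\in\mathcal H$. Hence $(f',g')\in\mathcal H$ there, and so $Y\in\mathcal H$. ∎

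The next proof removes a minimal point of $P$ and recurses. This does not deal with chains of points lying over the removed point. Property (5) below shows that, for a suitable interior, only the top of such a chain matters.

**Lemma 6.** *Every local or global equivalence on $P$ is $3|P|$-invariant.*

*Proof.* We use induction on $|P|$, the empty case being trivial. By Lemma 5 it suffices to treat a local equivalence $\mathcal R$. Put $n=3(|P|-1)$. It is enough to show that membership of a rooted pair in $\mathcal R$ depends only on its set of $(n+2)$-types.

Let $r$ be minimal in $P$. If neither root colour is $r$, then the pair takes its values in $P\setminus\{r\}$, and the induction hypothesis applies.

*Case 1: some rooted pair $(Q_0,f_0,g_0)\in\mathcal R$ has root colours $(r,r')$ with $r'\ne r$.* Let $(Q,f,g)$ be a rooted pair in which $f$ sends the root to $r$. The fibre product of $f$ and $f_0$ is a rooted cover of $Q$. On it we may replace $f$ by $g_0$ without affecting membership in $\mathcal R$. Treat $g$ in the same way if necessary. The result is a pair with values in $P\setminus\{r\}$. By (T4), its $n$-types are determined by those of $(Q,f,g)$. The induction hypothesis now applies.

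*Case 2: $f^{-1}(r)=g^{-1}(r)$ for all $(f,g)\in\mathcal R$.* Only rooted pairs with root colours $(r,r)$ remain. Put $U={\uparrow}r$ and $U^-=U\setminus\{r\}$. For a pair $X$ of maps into $U$ whose images both contain $U^-$, let $\lfloor X\rfloor$ be $X$ with a new root coloured $(r,r)$.

The pairs $X$ of covers of $U$ with $\lfloor X\rfloor\in\mathcal R$ form a global equivalence $\mathcal H$ on $U$. If $X$ already has a root coloured $(r,r)$, then $\lfloor X\rfloor$ is bisimilar to $X$, so $X\in\mathcal R$ if and only if $X\in\mathcal H$. By Lemma 5, it suffices to prove that $\mathcal S:=\mathcal H^\circ$ is $(n+2)$-invariant. Note that $\mathcal S\subseteq\mathcal R$. We claim:
$$\text{if }X\in\mathcal S\text{ is a pair of covers of }U,\text{ then }\lfloor X\rfloor\in\mathcal S.\tag{5}$$
Let $X=(Q,f,g)$ and $\Delta=(U,\mathrm{id},\mathrm{id})$. The pair $Y=\lfloor X\sqcup\Delta\rfloor$ lies in $\mathcal R$. Since $\lfloor Y\sqcup\Delta\rfloor$ is bisimilar to $Y$, we have $Y\in\mathcal S$. Take $(f,g,g)$ and $(f,f,g)$ on two copies of $Q$, and add a root. Both consecutive pairs are bisimilar to $Y$, and the outer pair is bisimilar to $\lfloor X\rfloor$. This proves (5).

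By (5) and downward induction on points, a pair $(Q,f,g)$ on $U$ lies in $\mathcal S$ if and only if the following three conditions hold:

1. $f^{-1}(r)=g^{-1}(r)$; call this set $F$.
2. The restriction to $Q\setminus F$ lies in $\mathcal S$.
3. The cone of every maximal point of $F$ lies in $\mathcal S$.

The first condition depends only on the $0$-types. The second depends only on the $n$-types, by the induction hypothesis.

For the third, the pairs $Z$ of covers of $U^-$ with $\lfloor Z\rfloor\in\mathcal S$ form a global equivalence $\mathcal K$ on $U^-$. It is $n$-invariant by the induction hypothesis. For $v\in F$, let $\Sigma(v)$ be the set of $n$-types in ${\uparrow}v\setminus F$. The third condition is equivalent to the following: whenever $v\in F$ and $\Sigma$ is constant on ${\uparrow}v\cap F$, the set $\Sigma(v)$ is the set of $n$-types of a member of $\mathcal K$. The $(n+1)$-type of $v$ determines $\Sigma(v)$, so this depends only on the $(n+2)$-types. ∎

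### 6.2 Stabilisers

**Theorem 4.** *Let $H$ be an open subgroup of $G=\mathrm{Aut}(L)$. Then $H$ is the stabiliser of an imaginary, and there is a finite set $B\subseteq L[y]$ with $G_{(B)}\le H\le G_{\{B\}}$. Moreover, only finitely many subgroups of $G$ contain $H$.*

*Proof.* Choose a finite subalgebra $A=\mathrm{Up}(P)$ of $L$ with $G_{(A)}\le H$. Given a pair $(Q,f,g)$ of covers of $P$, embed $\mathrm{Up}(Q)$ in $L$. The two resulting embeddings of $A$ extend to automorphisms $h_1,h_2$. Put the pair in $\mathcal H$ if $h_1^{-1}h_2\in H$.

By homogeneity, this does not depend on the choices made, and it is unchanged on passing to a cover of $Q$. Pairs with the same $\omega$-types have a common cover. So $\mathcal H$ is a global equivalence on $P$, and it is $3|P|$-invariant by Lemma 6.

Let $\bar a$ enumerate $A$. A tuple $\bar b$ lies in the orbit $H\bar a$ if and only if it has the type of $\bar a$ and the pair dual to the algebra generated by $\bar a,\bar b$ lies in $\mathcal H$. The first condition is definable because $A$ is finite. By (T3), the second is a Boolean combination of equations in $\bar a,\bar b$. So $H\bar a$ is definable. Its setwise stabiliser is $H$, because $G_{(A)}\le H$. Thus $H$ is the stabiliser of an imaginary.

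By Theorem 2, this imaginary is definable over finitely many polynomials in $L[y]$ with finite $H$-orbits. Let $B$ be the union of these orbits.

Finally, a subgroup containing $G_{(A)}$ is determined by its class $\mathcal H$, and there are only finitely many $3|P|$-invariant classes. ∎

## 7 Conclusion and future work

We have shown that polynomials in one variable name all imaginaries of existentially closed Heyting algebras, and all open subgroups of $\mathrm{Aut}(L)$, up to finite ambiguity. Neither elements nor any finite family of sorts can name all imaginaries. Theorem 4 concerns open subgroups only. We have not used, and make no claim about, the remaining assertion of [17] that all subgroups of countable index are open.

The recursion in Lemma 3 gives very large bounds, and we do not know how complex the formulas in Theorem 1 must be. It would also be interesting to classify imaginaries for other varieties with a model completion, such as the diagonalisable algebras of provability logic [6]. Our markings place ladders over maximal points, which is not possible when covers must preserve height. A further question is whether the classification for Boolean products in [4] has a Heyting-valued analogue.
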